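# Random flattenings and the distance to phylogenetic varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\kappa$-state general Markov model on a tree determines an algebraic variety, and observed frequencies can at best lie near it. Allman and Rhodes reduced membership in this variety to the case of star trees, that is, to tensors of border rank at most $\kappa$. We show that the number of leaves can be reduced as well, with almost no change in the *distance* to the variety. If the indices of an arbitrary tensor are merged at random into $m$ groups, with $m$ polynomial in $\kappa$ and $1/\varepsilon$, then its expected squared distance to the tensors of border rank at most $\kappa$ is at least $1-\varepsilon$ times the original. We deduce a quantitative form of the Draisma–Kuttler theorem: near-vanishing of phylogenetic invariants of bounded degree forces nearness to the variety of a star tree, with constants depending only on $\kappa$. A sum over vertices extends this to every tree.

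## 1. Introduction

A Markov model of sequence evolution on a tree predicts the joint distribution of the states at the leaves. As the parameters vary, these distributions sweep out part of an algebraic variety, and the polynomials vanishing on it are the *phylogenetic invariants* of the model. A main reason for studying invariants is the hope of judging a model by how nearly they vanish on data. Two questions arise. Which invariants suffice to define the variety? And if they nearly vanish, must the data be near the variety?

Much is known about the first question. For the $\kappa$-state general Markov model, Allman and Rhodes [2] showed that a tensor lies on the variety of a tree exactly when its flattening at each internal vertex lies on the variety of a star tree. Draisma and Kuttler [7] proved the corresponding statement for ideals. The star tree models are the hidden naive Bayes models of [12], and their varieties are secant varieties of Segre products. Defining equations are known for $\kappa=2$ [15, 17], for $\kappa=3$ [16], and for $\kappa=4$ with three leaves [11]. For general $\kappa$, Draisma and Kuttler [8] proved that equations of degree bounded independently of the number of leaves suffice. Their argument is by Noetherianity. It gives no explicit bound, and concerns exact vanishing only.

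Methods for data work instead with Euclidean distances to such varieties [1, 5, 9]. In this paper we show that these distances are determined, to any prescribed relative accuracy, by models of bounded size.

To illustrate, consider a star tree with five leaves and a joint distribution $P=(p_{i_1i_2i_3i_4i_5})$. Grouping the leaves as $\{1,4\},\{2\},\{3,5\}$ rearranges $P$ into a 3-dimensional array
$$F\big((i_1,i_4),\,i_2,\,(i_3,i_5)\big)=p_{i_1i_2i_3i_4i_5}.$$
A 3-leaf model for $F$ allows arbitrary dependence within each group, given the hidden state. It therefore fits at least as well as the 5-leaf model fits $P$, and may fit much better.

Our main result, Theorem 1, says that for a *random* grouping the gain is negligible once the number of groups exceeds a polynomial in $\kappa$. This threshold is independent of the number of leaves and of the numbers of observed states. Nothing is assumed about the tensor. The error is relative, so the theorem is informative however close the tensor is to the variety.

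The closest earlier result that we know is due to Bao, Helsen, and Nguyen [3], who build on the product test of Harrow and Montanaro [14]. They show that randomly grouping the parts of a quantum state changes its largest overlap with a product state by a small additive amount. This gives the case $\kappa=1$ with additive error. For $\kappa>1$ a new difficulty appears. Best approximations of rank $\kappa$ need not exist, and good ones may consist of very large terms that nearly cancel [6], so the terms cannot be adjusted one at a time. We work with their whole linear span, using an inequality (Lemma 4) that holds no matter how nearly dependent they are.

The two reductions of [2], from trees to stars and from many observed states to few, also have metric forms (Theorem 13 and Proposition 11). With them, Theorem 1 shows that the distance to any star tree variety can be approximated using a single variety of fixed size (Corollary 12). It also answers the second question above, for every $\kappa$ and every tree (Theorem 14).

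Section 2 fixes notation, and Section 3 states the main theorem. Section 4 studies spans of product tensors, and Section 5 shows how to separate indices that have been merged in pairs. The main theorem is proved in Section 6, and Section 7 returns to arbitrary trees.

Finally, we note that our polynomial bound has a large exponent, which we have not tried to optimize, and that we make no claims about generators of ideals.

## 2. Phylogenetic varieties and distances

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. Let $H_1,\dots,H_n$ be nonzero finite-dimensional inner product spaces over $\mathbb K$, and give $H_1\otimes\cdots\otimes H_n$ the induced inner product. Inner products are linear in the second argument, and all projections are orthogonal. An operator on some of the factors is extended by the identity on the others.

Fix $\kappa\ge1$. A tensor has *rank at most $\kappa$* if it is a sum of $\kappa$ tensors $v_1\otimes\cdots\otimes v_n$. We write
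$$d(P)=\inf\{\|P-S\| : S \text{ has rank at most }\kappa\},$$
so $d(P)=0$ means that $P$ has *border rank* at most $\kappa$. For $H_i=\mathbb C^{l_i}$, the number $d(P)$ is the distance from $P$ to the cone $CV(\kappa;l_1,\dots,l_n)$ over the variety of the star tree model with $\kappa$ hidden states and $l_i$ states at leaf $i$.

Now let $T$ be a tree with $n\ge3$ leaves and internal vertices of valency at least 3. Assign a complex $\kappa\times\kappa$ matrix to each edge. For each assignment of states to the vertices, multiply the corresponding matrix entries, and then sum over the states at the internal vertices. This gives a tensor in $(\mathbb C^\kappa)^{\otimes n}$. The closure of the set of such tensors is the cone $CV(T)$ over the phylogenetic variety of the general Markov model [2, §3].

## 3. Random flattenings

A map $\pi:[n]\to[m]$ sorts the indices into $m$ groups. The *flattening* $\mathrm{Flat}_\pi(P)$ is the tensor $P$ viewed as an element of the $m$-fold tensor product whose $j$th factor is $\bigotimes_{\pi(i)=j}H_i$. An empty group contributes the factor $\mathbb K$. Flattening preserves norms and does not increase rank, so
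$$d(\mathrm{Flat}_\pi(P))\le d(P),\tag{1}$$
with equality when $\pi$ is injective. For an internal vertex $v$ of a tree, $\mathrm{Flat}_v(P)$ denotes the flattening whose groups are the leaf sets of the branches at $v$.

In Section 6 we prove the following.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $0<\varepsilon<1$ and $m\ge\max(2\kappa,\,C/\varepsilon)^{150}$. Then for every real or complex tensor $P$, of any order $n$ and any format, a uniformly random map $\pi:[n]\to[m]$ satisfies*
$$(1-\varepsilon)\,d(P)^2\ \le\ \mathbb E\, d(\mathrm{Flat}_\pi(P))^2\ \le\ d(P)^2 .$$

Let $m_0=m_0(\kappa)$ be the least $m$ allowed for $\varepsilon=1/2$. Theorem 1 and (1) give an exact statement at once.

**Corollary 2.** *If a real or complex tensor has border rank greater than $\kappa$, then so does $\mathrm{Flat}_\pi(P)$ for at least half of the maps $\pi:[n]\to[m_0]$.*

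**Remark 3.** The number of groups must grow at least linearly in $\kappa/\varepsilon$. Let $\kappa=2k-1$, $n=2k$, and $H_i=\mathbb K^{2k}$. Put $P=\sum_{a=1}^kP_a$, where $P_a$ is $e_{2a-1}\otimes e_{2a-1}+e_{2a}\otimes e_{2a}$ in the indices $2a-1,2a$, tensored with $e_{2a-1}$ in every other index.

The matrix flattening separating odd from even indices has rank $2k$, so $d(P)>0$. But if $\pi(2a-1)=\pi(2a)$ for some $a$, then $\mathrm{Flat}_\pi(P)$ has rank at most $\kappa$. Thus $\mathbb E\,d(\mathrm{Flat}_\pi(P))^2\le(1-1/m)^kd(P)^2$. For $\varepsilon\le1/2$, the conclusion of Theorem 1 therefore requires $m\ge\kappa/(4\varepsilon)$.

We prove Theorem 1 by comparing $2m$ groups with $m$ groups. The next two sections therefore concern tensors with $2m$ indices, merged in pairs.

## 4. Spans of product tensors

Fix an integer $t\ge100$, and let $H=H_1\otimes\cdots\otimes H_{2m}$. A *pairing* $M$ is a partition of $[2m]$ into pairs. An *$M$-product* is a tensor $x=\bigotimes_{e\in M}x_e$, where $x_e$ is a unit vector in $H_i\otimes H_j$ for $e=\{i,j\}$. A *full product* is a tensor $z=\bigotimes_i z_i$ with unit vectors $z_i\in H_i$. It is an $M$-product for every $M$.

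For an $M$-product $x$, let $\Pi^x_e$ be the projection onto $x_e$ in the pair $e$, and set
$$Q^x_e=1-\Pi_e^x,\qquad N^x=\sum_{e\in M}Q^x_e,\qquad D^x=\prod_{e\in M}\Big(1-\frac1tQ_e^x\Big)=\Big(1-\frac1t\Big)^{N^x}.$$
The pairing will be clear from context. Informally, $N^x$ counts the pairs in which a tensor differs from $x$.

For $M$-products $x,x'$ and full products $z,z'$, put
$$\Delta_M(x,x')=\sum_{e\in M}\big(1-|\langle x_e,x'_e\rangle|^2\big),\qquad \Delta(z,z')=\sum_{i}\big(1-|\langle z_i,z'_i\rangle|^2\big).$$
Each summand is half the squared Frobenius distance between two projections, so $\sqrt{\Delta_M}$ and $\sqrt\Delta$ satisfy the triangle inequality. On full products, $\Delta_M\le\Delta\le2\Delta_M$.

Our first lemma says that cancellation among a few products cannot produce a tensor far from all of them.

**Lemma 4.** *Let $F$ be the span of at most $t$ $M$-products $x_a$, and let $\Pi_F$ be the projection onto $F$. Then*
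$$\Pi_F\le\sum_aD^{x_a}.$$
*Consequently each $\psi\in F$ can be written as $\sum_a(D^{x_a})^{1/2}\varphi_a$ with $\sum_a\|\varphi_a\|^2\le\|\psi\|^2$.*

*Proof.* Take the labels $a$ from $[t]$, and give each pair of $M$ an independent uniformly random color in $[t]$. Let $R_a$ be the product of the $\Pi_e^{x_a}$ over the pairs of color $a$. The $R_a$ act on disjoint sets of indices, so they are commuting projections. Since $R_ax_a=x_a$, the projection $\prod_a(1-R_a)$ annihilates $F$. Hence
$$\Pi_F\le1-\prod_a(1-R_a)\le\sum_aR_a.$$
Taking expectations gives the inequality, because $\mathbb E R_a=D^{x_a}$.

Now let $B$ be the map $(\varphi_a)\mapsto\sum_a(D^{x_a})^{1/2}\varphi_a$. Then $BB^*\ge\Pi_F$, so $|\langle\psi,g\rangle|\le\|\psi\|\,\|B^*g\|$ for all $g\in H$. The functional $B^*g\mapsto\langle\psi,g\rangle$ is therefore represented by some $\varphi$ of norm at most $\|\psi\|$, and $B\varphi=\psi$. $\square$

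For products $x,x'$ with respect to possibly different pairings, define
$$\omega(x,x')=\big\|(D^x)^{1/2}(D^{x'})^{1/2}\big\|.$$

**Lemma 5.**

*(i) If $x,x'$ are $M$-products, then $\omega(x,x')\le\exp(-\Delta_M(x,x')/4t)$.*

*(ii) For each $M'$-product $x'$ there is a full product $z$ such that, for every pairing $M$ and every $M$-product $x$,*
$$\Delta_M(x,z)\le40\,t\log\frac1{\omega(x,x')}+|M\cap M'|.$$

*Proof.* For positive semidefinite $X,Y$ and unit vectors $u,v$, we have
$$4\operatorname{Re}\langle Xu,Yv\rangle\le\|Xu+Yv\|^2\le2\|X^2+Y^2\|.$$
This gives the standard inequality $\|XY\|\le\frac12\|X^2+Y^2\|$. Also, projections $\Pi,\Pi'$ with $c=\|\Pi\Pi'\|$ satisfy $\|\Pi+\Pi'\|\le1+c$, since $\|\Pi u+\Pi'v\|^2\le(1+c)(\|u\|^2+\|v\|^2)$ for all $u,v$. With $Q=1-\Pi$ and $Q'=1-\Pi'$, it follows that
$$\big\|(1-Q/t)^{1/2}(1-Q'/t)^{1/2}\big\|\le1-\frac{1-c}{2t}\le\exp\Big(-\frac{1-c^2}{4t}\Big).\tag{2}$$
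Multiplying (2) over the pairs of $M$ proves (i).

For (ii), let $e\in M$ and $e'\in M'$ be the pairs containing an index $i$. Write $x_e$ and $x'_{e'}$ as matrices $X$ and $X'$ whose rows correspond to $H_i$. Put $\rho_i=XX^*$ and $\rho_i'=X'X'^*$, which are positive semidefinite of trace 1. Let $z_i$ be a unit eigenvector of $\rho'_i$ for its largest eigenvalue $\lambda_i$. The resulting full product $z$ depends only on $x'$.

Let $I$ be the set of indices $i$ for which $e\ne e'$. For $i\in I$, the two pairs meet only in $i$, and
$$c_i:=\|\Pi^x_e\Pi^{x'}_{e'}\|=\|X^*X'\|.$$
Thus $c_i^2\le\lambda_i$ and $c_i^2\le\operatorname{tr}(\rho_i\rho_i')\le\langle z_i,\rho_iz_i\rangle+1-\lambda_i$. Together these give
$$1-\langle z_i,\rho_iz_i\rangle\le2(1-c_i^2).$$
The contribution of a pair $\{i,j\}\in M$ to $\Delta_M(x,z)$ is at most 1, and also at most $(1-\langle z_i,\rho_iz_i\rangle)+(1-\langle z_j,\rho_jz_j\rangle)$. Therefore
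$$\Delta_M(x,z)\le2\sum_{i\in I}(1-c_i^2)+|M\cap M'|.$$

The triple $e\cup e'$ belonging to $i\in I$ meets the triples of at most four other elements of $I$. So $I$ can be divided into five subsets, each having pairwise disjoint triples. One of these subsets carries at least a fifth of $\sum_I(1-c_i^2)$.

In the expression for $\omega(x,x')$, discard the factors for all pairs not containing an index of this subset. They are contractions that can be moved to the outside, so discarding them cannot decrease the norm. What remains is a tensor product over disjoint triples, and (2) gives
$$\omega(x,x')\le\exp\Big(-\frac1{20t}\sum_{i\in I}(1-c_i^2)\Big).\qquad\square$$

**Lemma 6.** *Let $\psi$ lie in the span of at most $t$ $M$-products $x_a$.*

*(i) If $\psi'$ lies in the span of at most $t$ $M$-products $x_b'$, and $\Delta_M(x_a,x_b')\ge t^5$ for all $a,b$, then $|\langle\psi,\psi'\rangle|\le t^{-2}\|\psi\|\|\psi'\|$.*

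*(ii) If $z$ is an $M$-product with $\Delta_M(x_a,z)\le t^{15}$ for all $a$, then $\langle\psi,N^z\psi\rangle\le t^{17}\|\psi\|^2$.*

*Proof.* Decompose $\psi$ and $\psi'$ by Lemma 4, and note that $\sum_a\|\varphi_a\|\le\sqrt t\,\|\psi\|$. By Lemma 5(i), $|\langle\psi,\psi'\rangle|\le t\exp(-t^4/4)\|\psi\|\|\psi'\|$, which proves (i).

For (ii), we have $\|Q_e^z-Q_e^{x}\|^2=1-|\langle x_e,z_e\rangle|^2$, and hence $N^z\le2N^{x}+2\Delta_M(x,z)$. Also $N^xD^x\le t$, since $k(1-1/t)^k\le t$ for $k\ge0$. Thus
$$\|(N^z)^{1/2}(D^{x_a})^{1/2}\varphi_a\|^2\le2(t+t^{15})\|\varphi_a\|^2,$$
and so $\langle\psi,N^z\psi\rangle\le2t(t+t^{15})\|\psi\|^2\le t^{17}\|\psi\|^2$. $\square$

Next we show that the products relevant to a given tensor lie near a short list of full products. It is essential that the list is chosen before the pairing.

**Lemma 7.** *For each unit tensor $E\in H$ there are pairings $M_1,\dots,M_L$ and full products $z^1,\dots,z^L$, with $L\le2t^3$, having the following property. If $M$ is any pairing and $x$ is an $M$-product with $\langle E,D^xE\rangle\ge t^{-3}$, then for some $l$,*
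$$\Delta_M(x,z^l)\le40\,t\log(2t^3)+|M\cap M_l|.$$

*Proof.* Consider families of $M_l$-products $x^l$, for $l=1,\dots,L$, such that $\langle E,D^{x^l}E\rangle\ge t^{-3}$ and $\omega(x^k,x^l)\le t^{-3}/2$ for $k\ne l$. The operator $\sum_lD^{x^l}$ has the same norm as the block matrix with entries $(D^{x^k})^{1/2}(D^{x^l})^{1/2}$. So
$$Lt^{-3}\le\Big\|\sum_lD^{x^l}\Big\|\le1+Lt^{-3}/2,$$
and $L\le2t^3$.

Choose a maximal family. Any $x$ as in the statement then has $\omega(x,x^l)>t^{-3}/2$ for some $l$. Take $z^l$ to be the full product that Lemma 5(ii) associates to $x^l$. $\square$

## 5. Splitting pairs of indices

We now replace $M$-products near a full product $\zeta$ by full products. On their whole span, the replacement will nearly agree with a projection. It will also leave certain prescribed full products exactly unchanged, which is what produces the relative error in Theorem 1.

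Let $Q_i$ be the projection onto $\zeta_i^\perp$ in the index $i$, and let $W=\sum_iQ_i$. For every pairing, $W\le2N^\zeta$.

**Proposition 8.** *Let $t\ge\max(100,2\kappa)$ and $m\ge t^{150}$. Fix the following data:*

- *a full product $\zeta$;*
- *a family $(x_b)_{b\in B}$ of at most $\kappa$ full products, none orthogonal to $\zeta$;*
- *a set $\mathcal G$ of at most $t^4$ tensors $g$ with $\|g\|\le1$ and $\|Wg\|\le t^{22}$.*

*With probability at least $1-t^{-5}$, a uniformly random pairing $M$ has the following property. Let $(x_a)_{a\in G}$ be any family of at most $t$ $M$-products that extends $(x_b)_{b\in B}$ and satisfies $\Delta_M(x_a,\zeta)\le t^{15}$ for all $a$. Then there are projections $A_e$ on the pairs $e\in M$, commuting with $W$, and scalar multiples $x_a'$ of full products, such that with $A=\bigotimes_eA_e$:*

*(a) $x'_b=x_b$ for $b\in B$;*

*(b) $\sum_e\|(1-A_e)g\|^2\le2t^{-4}$ for $g\in\mathcal G$;*

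*(c) $\big\|\sum_ac_ax_a'-A\sum_ac_ax_a\big\|\le3t^{-2}\big\|\sum_ac_ax_a\big\|$ for all scalars $c_a$.*

*Proof.* **Step 1: protected indices.** For $b\in B$, the $i$th factor of $x_b$ is proportional to $\zeta_i+u_{bi}$ for a unique $u_{bi}\in\zeta_i^\perp$. We choose disjoint sets of indices $J_1,\dots,J_q$, with $q=t^{64}$, each of size at most $\kappa$ and possibly empty.

Given $J_1,\dots,J_{s-1}$, consider the compact set of vectors
$$(\langle h,u_{bk}\rangle)_{b\in B}\in\mathbb K^B,\qquad k\notin J_1\cup\dots\cup J_{s-1},\quad h\in\zeta_k^\perp,\quad\|h\|\le1.$$
From this set choose a basis of its span having maximal volume. Say it arises from $(k_\nu,h_\nu)$, for at most $\kappa$ values of $\nu$, and let $J_s=\{k_\nu\}$. By Cramer's rule, each vector of the set has coordinates of modulus at most 1 in this basis.

Now let $j$ lie outside all the sets $J_s$. The $\nu$th coordinate of $(\langle h,u_{bj}\rangle)_b$ is conjugate-linear in $h$, so it equals $\langle h,f_\nu\rangle$ for some $f_\nu\in\zeta_j^\perp$ with $\|f_\nu\|\le1$. Thus, for each $s$, we have an identity
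$$u_{bj}=\sum_\nu L_\nu\,u_{bk_\nu}\qquad(b\in B),\tag{3}$$
where $k_\nu\in J_s$ and the maps $L_\nu:u\mapsto\langle h_\nu,u\rangle f_\nu$ have norm at most 1.

Call an index $i$ *protected* if it lies in some $J_s$, or if $\|Q_ig\|^2>t^{-44}$ for some $g\in\mathcal G$. Since $\sum_i\|Q_ig\|^2=\langle g,Wg\rangle\le t^{22}$, at most $\kappa t^{64}+t^{70}\le2t^{70}$ indices are protected. None of these choices involves $M$.

**Step 2: the pairing.** We require that no pair of $M$ consist of two protected indices, and that
$$\sum_{\{i,j\}\in M}\|Q_iQ_jg\|^2\le t^{-4}\qquad(g\in\mathcal G).\tag{4}$$
A given pair lies in $M$ with probability $1/(2m-1)\le1/m$. So the first requirement fails with probability at most $2t^{140}/m$. Since $\sum_{i<j}\|Q_iQ_jg\|^2\le\|Wg\|^2\le t^{44}$, Markov's inequality shows that the second fails with probability at most $t^{52}/m$. The total is less than $t^{-5}$.

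Fix such an $M$, and a family $(x_a)$ as in the statement, with span $F$. Put $\ell_e=\operatorname{tr}(\Pi_FQ_e^\zeta)$. Then
$$\|Q_e^\zeta\varphi\|^2\le\ell_e\|\varphi\|^2\quad(\varphi\in F),\qquad\sum_e\ell_e\le t^{18},\tag{5}$$
the latter by applying Lemma 6(ii) to an orthonormal basis of $F$. Call $e$ *regular* if $\ell_e\le t^{-22}$, and *special* otherwise. There are at most $t^{40}$ special pairs.

**Step 3: a norm on families of vectors.** For a family $v=(v_a)_{a\in G}$ in an inner product space, let $|v|\in[0,\infty]$ be the least constant such that
$$\Big\|\sum_ac_a\,x_a\otimes v_a\Big\|\le|v|\,\Big\|\sum_ac_ax_a\Big\|\qquad\text{for all }(c_a).$$
This satisfies the triangle inequality, and $|Lv|\le\|L\||v|$ for a fixed linear map $L$. Moreover, if $|v|$ and $|w|$ are finite, then the family $v\otimes w=(v_a\otimes w_a)_a$ has $|v\otimes w|\le|v||w|$. Indeed, with $h$ running over an orthonormal basis,
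$$\Big\|\sum_ac_ax_a\otimes v_a\otimes w_a\Big\|^2\le|v|^2\sum_h\Big\|\sum_ac_a\langle h,w_a\rangle x_a\Big\|^2=|v|^2\Big\|\sum_ac_ax_a\otimes w_a\Big\|^2.$$

**Step 4: regular pairs.** Let $e=\{i,j\}$ be regular, and let $C_e$ denote contraction with $\zeta_i\otimes\zeta_j$. Applying (5) to $x_a$ shows that $\alpha_{ae}=C_ex_{ae}$ is nonzero. So we may write
$$x_{ae}=\alpha_{ae}\big(\zeta_i\otimes\zeta_j+y_{ai}\otimes\zeta_j+\zeta_i\otimes y_{aj}+\xi_{ae}\big),$$
with $y_{ai}\in\zeta_i^\perp$, $y_{aj}\in\zeta_j^\perp$, and $\xi_{ae}\in\zeta_i^\perp\otimes\zeta_j^\perp$. For $b\in B$ we have $y_{bi}=u_{bi}$.

We claim that the family $y_i=(y_{ai})_a$ satisfies
$$|y_i|^2\le2\ell_e.\tag{6}$$
Let $\varphi=\sum_a c_ax_a$. For $h$ in an orthonormal basis of $\zeta_i^\perp$, put $\varphi_h=\sum_a c_a\langle h,y_{ai}\rangle x_a\in F$. Contracting $\varphi_h$ with $\zeta_i\otimes\zeta_j$ gives the same tensor as contracting $\varphi$ with $h\otimes\zeta_j$. Two uses of (5) now give
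$$(1-\ell_e)\sum_h\|\varphi_h\|^2\le\sum_h\|C_e\varphi_h\|^2\le\|Q_e^\zeta\varphi\|^2\le\ell_e\|\varphi\|^2,$$
which proves (6).

Define $A_e=1-Q_iQ_j$ and $v_{ae}=y_{ai}\otimes y_{aj}$, and set
$$x'_{ae}=\alpha_{ae}(\zeta_i+y_{ai})\otimes(\zeta_j+y_{aj}).$$
Then $x'_{be}=x_{be}$ for $b\in B$. By (5) and (6), the families $v_e=(v_{ae})_a$ satisfy
$$\sum_{e\text{ regular}}|v_e|^2\le4\sum_{e\text{ regular}}\ell_e^2\le4t^{-4}.$$

**Step 5: special pairs.** Write $e(k)$ for the pair containing $k$. By (5), some $J_s$ satisfies $\sum_{k\in J_s}\ell_{e(k)}\le2t^{18}/q=2t^{-46}$. Its indices lie in regular pairs, and by (6) they satisfy $|y_k|\le2t^{-23}$.

Let $e=\{i,j\}$ be special, labeled so that $j$ is not protected. Let $C_e$ denote contraction with $\zeta_j$ in the index $j$, and put $A_e=1-Q_j$. We discard the $j$th index and rebuild it from the indices in $J_s$, using the maps in (3):
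$$v_{ae}=\sum_\nu L_\nu\,y_{ak_\nu}\in\zeta_j^\perp,\qquad x'_{ae}=(C_ex_{ae})\otimes(\zeta_j+v_{ae}).$$
For $b\in B$, identity (3) gives $v_{be}=u_{bj}$, so again $x'_{be}=x_{be}$. Also $|v_e|\le2\kappa t^{-23}\le t^{-22}$, so the special pairs contribute at most $t^{-4}$ to $\sum_e|v_e|^2$.

**Step 6: conclusion.** Put $x_a'=\bigotimes_ex'_{ae}$. This is a multiple of a full product, and (a) holds. Each $A_e$ commutes with $W$. In (b), the regular pairs contribute at most $t^{-4}$ by (4), and the special pairs at most $t^{40}\cdot t^{-44}$.

For (c), observe that for pairs of both kinds
$$x_{ae}'=A_ex_{ae}+(C_ex_{ae})\otimes v_{ae},$$
with the second term in the range of $1-A_e$. Let $\varphi=\sum_a c_ax_a$. Expanding the tensor products gives $\sum_a c_ax_a'=\sum_{U\subseteq M}\varphi_U$, where $U$ is the set of pairs at which the second term is taken. The $\varphi_U$ are mutually orthogonal, and $\varphi_\emptyset=A\varphi$.

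Up to the order of its factors, $\varphi_U$ is the image of $\sum_ac_ax_a\otimes\bigotimes_{e\in U}v_{ae}$ under the map $\bigotimes_{e\in U}C_e\otimes\bigotimes_{e\notin U}A_e$, which has norm at most 1. So $\|\varphi_U\|\le\|\varphi\|\prod_{e\in U}|v_e|$ by Step 3. Hence
$$\sum_{U\ne\emptyset}\|\varphi_U\|^2\le\Big(\prod_e(1+|v_e|^2)-1\Big)\|\varphi\|^2\le\big(\exp(5t^{-4})-1\big)\|\varphi\|^2\le9t^{-4}\|\varphi\|^2.\qquad\square$$

## 6. Models on star trees

Write $\mathrm{Flat}_M(P)$ for the flattening whose groups are the pairs of $M$.

**Proposition 9.** *Let $t\ge\max(100,2\kappa)$ be an integer, and let $m\ge t^{150}$. Let $P$ and $S_0$ be tensors of the same format with $2m$ indices, where $S_0$ has rank at most $\kappa$. For a uniformly random pairing $M$,*
$$d(P)^2\le\mathbb E\,d(\mathrm{Flat}_M(P))^2+\frac{30}t\|P-S_0\|^2.$$

*Proof.* We may assume $P\ne S_0$, and scale so that $E=P-S_0$ has norm 1. Then $d(P)\le1$. Write $S_0=-\sum_{b\in B}c_bx_b$ with at most $\kappa$ full products $x_b$.

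**Choices made before $M$.** Apply Lemma 7 to $E$, and let $Z$ consist of the $z^l$ and the $x_b$. Then $|Z|\le3t^3$. Join $z,z'\in Z$ when $\Delta(z,z')\le t^8$, and call the connected components *classes*.

For each class $\gamma$, choose a full product $\zeta^\gamma$ that has $\Delta\le1$ from some member of $\gamma$ and is orthogonal to none of the $x_b$. A small generic perturbation of a member will do. By the triangle inequality,
$$\sqrt{\Delta(z,\zeta^\gamma)}\le4t^7\qquad(z\in\gamma).\tag{7}$$

Let $W_\gamma$ be the operator $W$ belonging to $\zeta^\gamma$. Let $E_\gamma$ be the projection of $E$ onto the sum of the eigenspaces of $W_\gamma$ with eigenvalue at most $t^{22}$. For $z\in\gamma$ and $\mu=\Delta(z,\zeta^\gamma)$, we have $\|W_\gamma z\|^2\le\mu^2+\mu\le t^{44}$. So Proposition 8 applies to $\zeta^\gamma$, the $x_b$ lying in $\gamma$, and $\mathcal G=\gamma\cup\{E_\gamma\}$.

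Call $M$ *good* if it has the property of Proposition 8 for every class, and $|M\cap M_l|\le t^5/2$ for every $l$. Since $\mathbb E|M\cap M_l|\le1$, the probability that $M$ is not good is at most $3t^{-2}+4t^{-2}\le1/t$. It therefore suffices to show that
$$d(P)^2\le d(\mathrm{Flat}_M(P))^2+29/t\qquad\text{for good }M.\tag{8}$$

**Sorting the terms.** Fix a good $M$. Let $S=\sum_{a\in B'}c_ax_a$ be a combination of at most $\kappa$ $M$-products, with $B'$ disjoint from $B$ and $\|P-S\|\le1$. Since $S_0$ is such a combination, $d(\mathrm{Flat}_M(P))$ is the infimum of $\|P-S\|$ over these $S$. Put
$$\psi=S-S_0=\sum_{a\in B\cup B'}c_ax_a.$$
This sum has at most $t$ terms, $\|\psi\|\le2$, and $P-S=E-\psi$.

Say that $a$ is *retained* if $x_a$ can be joined to an element of $Z$ by a chain whose intermediate members are among the $x_{a'}$ and whose steps have $\Delta_M\le t^5$. Such a chain needs at most $t$ steps. So for each retained $a$ we can choose $z(a)\in Z$ with
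$$\Delta_M(x_a,z(a))\le t^7.\tag{9}$$
Each $b\in B$ is retained, and we take $z(b)=x_b$.

Let $G_\gamma$ be the set of retained $a$ with $z(a)\in\gamma$, and let $G_0$ be the set of $a$ that are not retained. Write $\psi=\psi_0+\sum_\gamma\psi_\gamma$ accordingly.

Elements of different classes have $\Delta_M>t^8/2$, and
$$t^4/\sqrt2-2\sqrt{t^7+1}\ \ge\ t^{5/2}.\tag{10}$$
By (9) and (10), terms in different sets $G_\gamma$ have $\Delta_M\ge t^5$. The same holds between $G_0$ and any $G_\gamma$, by the definition of retained terms. At most $t$ of these sets are nonempty, so Lemma 6(i) gives
$$\|\psi_0\|^2+\sum_\gamma\|\psi_\gamma\|^2\le\frac{\|\psi\|^2}{1-1/t}\le5,\qquad\sum_\gamma\|\psi_\gamma\|\le\sqrt{5t}\le t.\tag{11}$$

If $a\in G_0$, then $\Delta_M(x_a,z^l)>t^5$ for all $l$. As $M$ is good, Lemma 7 gives $\langle E,D^{x_a}E\rangle<t^{-3}$. Lemma 4 then yields
$$|\langle E,\psi_0\rangle|\le t^{-1}\|\psi_0\|\le3/t.\tag{12}$$

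**Projecting.** By (7) and (9), $\Delta_M(x_a,\zeta^\gamma)\le25t^{14}\le t^{15}$ for $a\in G_\gamma$. Proposition 8 therefore supplies a projection $A_\gamma$ and tensors $x_a'$ for $a\in G_\gamma$. Set
$$\hat\psi=\sum_\gamma A_\gamma\psi_\gamma.$$

We first check that these summands are still nearly orthogonal. Let $a\in G_\gamma$ and $z=z(a)$. Suppose $A_\gamma x_a\ne0$, and let $\hat x_a$ be its normalization, which is an $M$-product. For each pair $e$, with $\beta=\langle x_{ae},z_e\rangle$,
$$1-|\langle\hat x_{ae},z_e\rangle|^2\le\|z_e-\beta A_ex_{ae}\|^2\le\|(1-A_e)z_e\|^2+\|z_e-\beta x_{ae}\|^2 .$$
Summing over $e$, and using (9) and Proposition 8(b), gives $\Delta_M(\hat x_a,z(a))\le t^7+1$. By (10), Lemma 6(i) applies to the different tensors $A_\gamma\psi_\gamma$. With (11), we obtain
$$\|\hat\psi\|^2\le(1+1/t)\sum_\gamma\|\psi_\gamma\|^2\le\|\psi\|^2+9/t.\tag{13}$$

Next we compare inner products with $E$. Since $1-A_\gamma\le\sum_e(1-A_e)$, Proposition 8(b) gives $\|(1-A_\gamma)E_\gamma\|\le2t^{-2}$. By Lemma 6(ii), $\langle\psi_\gamma,W_\gamma\psi_\gamma\rangle\le2t^{17}\|\psi_\gamma\|^2$. So the component of $\psi_\gamma$ in the eigenspaces of $W_\gamma$ with eigenvalue above $t^{22}$ has norm at most $t^{-2}\|\psi_\gamma\|$.

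The tensor $E-E_\gamma$ lies in the sum of those eigenspaces, and $A_\gamma$ commutes with $W_\gamma$. Therefore $|\langle E,(1-A_\gamma)\psi_\gamma\rangle|\le3t^{-2}\|\psi_\gamma\|$. By (11) and (12), $|\langle E,\psi-\hat\psi\rangle|\le6/t$. Together with (13), this gives
$$\|E-\hat\psi\|^2\le\|E-\psi\|^2+21/t.\tag{14}$$

**Splitting.** Let $\psi'=\sum_{a\text{ retained}}c_ax_a'$. By Proposition 8(c) and (11), $\|\psi'-\hat\psi\|\le3/t$. By Proposition 8(a), the terms of $\psi'$ indexed by $B$ sum to $-S_0$. Thus
$$S_0+\psi'=\sum_{a\in B'\text{ retained}}c_ax_a'$$
has rank at most $\kappa$ as a tensor with $2m$ indices. Since $\|E-\hat\psi\|\le1.1$ by (14), we conclude that
$$d(P)^2\le\|E-\psi'\|^2\le\big(\|E-\hat\psi\|+3/t\big)^2\le\|P-S\|^2+29/t.$$
Taking the infimum over $S$ proves (8). $\square$

*Proof of Theorem 1.* The upper bound is (1). For the lower bound, let $f(k)=\mathbb E\,d(\mathrm{Flat}_\pi(P))^2$ for a uniformly random $\pi:[n]\to[k]$.

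Composing a uniform map $[n]\to[2k]$ with an independent uniform two-to-one map $[2k]\to[k]$ gives a uniform map $[n]\to[k]$. The fibers of the second map form a uniform pairing of $[2k]$. Apply Proposition 9 to each flattening into $2k$ groups, and take the infimum over $S_0$. Provided $C\ge100$, this gives
$$f(k)\ge\Big(1-\frac{30}{\lfloor k^{1/150}\rfloor}\Big)f(2k)\ge\big(1-60\,k^{-1/150}\big)f(2k)\qquad(k\ge m).$$
As $k\to\infty$, the map $\pi$ is injective with probability tending to 1, so $f(k)\to d(P)^2$. Hence
$$f(m)\ge\Big(1-60\,m^{-1/150}\sum_{j\ge0}2^{-j/150}\Big)d(P)^2.$$
The sum is less than $220$, so $C=13200$ suffices. $\square$

**Remark 10.** An additive version holds for the stochastic part of the model. Let $H_i=\mathbb R^{l_i}$, and let $d_+$ be the distance to the sums of $\kappa$ nonnegative product tensors. Then, for $m$ as in Theorem 1,
$$\mathbb E\,d_+(\mathrm{Flat}_\pi(P))^2\ge d_+(P)^2-\varepsilon\|P\|^2.$$
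To see this, take $S_0=0$ and use only nonnegative products throughout. The $z^l$ may be chosen nonnegative by the Perron–Frobenius theorem, and $\zeta^\gamma$ may be chosen in $\gamma$. For a regular pair, $x'_{ae}$ is a positive multiple of the tensor product of the contractions of $x_{ae}$ with $\zeta_j$ and with $\zeta_i$. For a special pair, $v_{ae}=0$. So every $x'_a$ is nonnegative, and Proposition 9 holds for $d_+$ with $S_0=0$. The errors are then summed as above.

Theorem 1 bounds the number of indices, but each index may now have many states. The following metric form of the reduction in [2, §6] bounds these as well. Its proof adapts a familiar argument for matrices [10].

Let $P$ have $m$ indices. For each $j$, view $P$ as a matrix whose rows correspond to $H_j$. Let $A_j$ be the projection onto the span of $q$ leading left singular vectors, or the identity if $\dim H_j\le q$. Put $A=\bigotimes_jA_j$. We call $AP$ a *$q$-core* of $P$, and regard it as a $q\times\cdots\times q$ tensor, padding with zeros if necessary.

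**Proposition 11.** *If $q>\kappa$, then*
$$d(P)^2\le\|P-AP\|^2+d(AP)^2\le\Big(1+\frac{m\kappa}{q-\kappa}\Big)d(P)^2.$$

*Proof.* The middle quantity is the infimum of $\|P-AS\|^2$ over $S$ of rank at most $\kappa$. Since $AS$ also has rank at most $\kappa$, the first inequality follows.

For the second, write $1-A=\sum_jY_j$ with the mutually orthogonal projections $Y_j=A_1\cdots A_{j-1}(1-A_j)$. Then
$$\|P-AS\|^2-\|P-S\|^2=\sum_j\big(2\operatorname{Re}\langle P,Y_jS\rangle-\|Y_jS\|^2\big).$$
The tensor $Y_jS$ is fixed by a projection $R_j\le1-A_j$ on $H_j$ of rank at most $\kappa$. So the $j$th term is at most $\|R_jP\|^2\le\kappa\lambda_{q+1}$, where $\lambda_1\ge\lambda_2\ge\cdots$ are the squared singular values in the index $j$. By the Eckart–Young theorem, $(q-\kappa)\lambda_{q+1}\le\sum_{k>\kappa}\lambda_k\le d(P)^2$. Now take the infimum over $S$. $\square$

**Corollary 12.** *Given $\kappa$ and $0<\varepsilon<1$, there are $m$ and $q$, polynomially bounded in $\kappa/\varepsilon$, with the following property. For any tensor $P$, let $\widetilde P$ be a $q$-core of a random flattening of $P$ into $m$ groups. With probability at least $1-\varepsilon$,*
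$$(1-\varepsilon)\,d(P)^2\le\|P\|^2-\|\widetilde P\|^2+d(\widetilde P)^2\le(1+\varepsilon)\,d(P)^2.$$

*Proof.* Use Theorem 1 with $\varepsilon^2$ in place of $\varepsilon$, and apply Markov's inequality to the nonnegative quantity $d(P)^2-d(\mathrm{Flat}_\pi(P))^2$. Then use Proposition 11 with $q=\kappa+\lceil m\kappa/\varepsilon\rceil$. $\square$

## 7. Distance and invariants: arbitrary $T$ and $\kappa$

We now take $\mathbb K=\mathbb C$ and return to phylogenetic trees. The set-theoretic theorem of [2, §7] is the case of distance zero in the next result. The proof follows the pattern of Grasedyck's error bound for the hierarchical singular value decomposition [13], with star tree approximations in place of matrix approximations.

**Theorem 13.** *For any $n$-leaf tree $T$ and any $P\in(\mathbb C^\kappa)^{\otimes n}$,*
$$\max_v\,d(\mathrm{Flat}_v(P))^2\le\operatorname{dist}(P,CV(T))^2\le\sum_vd(\mathrm{Flat}_v(P))^2,$$
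*where $v$ ranges over the internal vertices of $T$.*

*Proof.* The first inequality holds because every point of $CV(T)$ flattens at $v$ to a tensor of border rank at most $\kappa$.

For the second, root $T$ at an internal vertex $r$. For each internal vertex $v$, with children $u_1,\dots,u_k$, choose any tensor
$$S_v=\sum_{a=1}^\kappa x_{a1}\otimes\cdots\otimes x_{ak}\otimes w_a.$$
Here $x_{aj}$ is a tensor on the leaves below $u_j$, and $w_a$ is a tensor on the remaining leaves, or a scalar if $v=r$.

Working up from the leaves, we define for each vertex $v$ a space $U_v$ of tensors on the leaves below $v$, with $\kappa$ chosen spanning vectors. Let $\Pi_v$ be the projection onto $U_v$. At a leaf, take $\mathbb C^\kappa$ with its standard basis. At an internal vertex, take the spanning vectors $\bigotimes_j\Pi_{u_j}x_{aj}$ for $a\in[\kappa]$.

Expressing each $\Pi_{u_j}x_{aj}$ in the spanning vectors of $U_{u_j}$ gives a $\kappa\times\kappa$ matrix for the edge from $v$ to $u_j$. The coefficients of an element of $U_r$ can be absorbed into the matrix on one edge at $r$. Thus $U_r\subseteq CV(T)$.

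Let $B_v=\prod_j\Pi_{u_j}$. Then $\Pi_v\le B_v$ and $(B_v-\Pi_v)S_v=0$. Therefore
$$\|P-\Pi_vP\|^2=\|P-B_vP\|^2+\|(B_v-\Pi_v)P\|^2\le\sum_j\|P-\Pi_{u_j}P\|^2+\|P-S_v\|^2.$$
By induction, $\|P-\Pi_rP\|^2\le\sum_v\|P-S_v\|^2$. Take the infimum over each $S_v$. $\square$

It remains to connect distance with the values of invariants. A form of degree $p$ can be written as $f(P)=\langle\Phi,P^{\otimes p}\rangle$ with $\Phi$ symmetric, and we give it the Bombieri norm $\|\Phi\|$. Define
$$I_p(P)=\Big(\sum_f|f(P)|^2\Big)^{1/2},$$
where $f$ runs over an orthonormal basis of the forms of degree $p$ vanishing on $CV(\kappa;l_1,\dots,l_n)$. Equivalently,
$$I_p(P)=\operatorname{dist}\big(P^{\otimes p},\ \operatorname{span}\{S^{\otimes p}: S\text{ has rank at most }\kappa\}\big).\tag{15}$$
By (15), $I_p$ does not increase under flattening, or under a linear map of norm at most 1 in one index.

**Theorem 14.** *For each $\kappa$ there are an integer $p$ and positive constants $K$ and $\theta$ such that every complex tensor $P$ of norm 1, of any order and format, satisfies*
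$$\tfrac1p\,I_p(P)\le d(P)\le K\,I_p(P)^{\theta}.$$
*Consequently, for every $n$-leaf tree $T$ and every unit tensor $P\in(\mathbb C^\kappa)^{\otimes n}$,*
$$\operatorname{dist}(P,CV(T))^2\le K^2\sum_vI_p(\mathrm{Flat}_v(P))^{2\theta}.$$
*One may take $p=m_0^{m_0\kappa^2}$ in general, $p=3$ for $\kappa=2$, and $p=4$ for $\kappa=3$.*

*Proof.* Let $X=CV(\kappa;\kappa,\dots,\kappa)$, with $m_0$ leaves. We show that any $p\ge\kappa+1$ will do, provided forms of degree $p$ define $X$ as a set.

The stated values have this property. For $\kappa=2$ and $\kappa=3$, this is proved in [15] and [16]. In general, $X$ is the closure of the image of a map of degree $m_0$ in $m_0\kappa^2$ variables, so Bézout's theorem bounds its degree by $m_0^{m_0\kappa^2}$. A projective variety of degree at most $p$ is defined as a set by forms of degree $p$.

For the first inequality, let $S$ be a nearest point to $P$ of border rank at most $\kappa$. Such tensors form a cone, so $\|S\|\le1$. Hence $I_p(P)\le\|P^{\otimes p}-S^{\otimes p}\|\le p\,d(P)$.

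For the second, put $\eta=I_p(P)\le1$, and let $P'$ be any flattening of $P$ into $m_0$ groups. Then $I_p(P')\le\eta$. Fix an index of $P'$, with squared singular values $\lambda_1\ge\lambda_2\ge\cdots$ summing to 1, and let $\tau=\sum_{k>\kappa}\lambda_k$.

Consider the projection that antisymmetrizes this index over the first $\kappa+1$ of the $p$ copies. It annihilates the span in (15). Applied to $P'^{\otimes p}$, it gives a tensor whose squared norm is the elementary symmetric function $e_{\kappa+1}(\lambda)$. So $e_{\kappa+1}(\lambda)\le\eta^2$. On the other hand, $(\kappa+1)!\,e_{\kappa+1}(\lambda)$ is the probability that $\kappa+1$ independent draws from $\lambda$ are distinct, which is at least $\tau^\kappa$.

Summing the resulting bounds on $\tau$ over the indices, a $\kappa$-core $AP'$ satisfies
$$\|P'-AP'\|^2\le m_0\big((\kappa+1)!\,\eta^2\big)^{1/\kappa}.$$
This core lies in the unit ball of the fixed space $(\mathbb C^\kappa)^{\otimes m_0}$, and $I_p(AP')\le\eta$. On that ball, $d$ and $I_p$ are continuous semialgebraic functions with the same zero set. The Łojasiewicz inequality [4, Corollary 2.6.7] therefore gives $d\le K_1I_p^{\theta_1}$ there, for some positive $K_1$ and $\theta_1$.

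It follows that
$$d(P')\le\|P'-AP'\|+d(AP')\le K_2\,\eta^\theta,\qquad\theta=\min(\theta_1,1/\kappa),$$
where $K_2$ and $\theta$ depend only on $\kappa$ and $p$. Since this holds for every $P'$, Theorem 1 gives $d(P)\le\sqrt2\,K_2\,\eta^\theta$. The statement for trees now follows from Theorem 13. $\square$
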